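\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title[Weinstein domains with the same skeleton]{Weinstein domains with the same skeleton\\ \vspace{2mm}{\footnotesize -- Completions and Whitehead torsion --}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
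For every $n\geq 6$, we construct a closed $n$-manifold $A$ and infinitely many Weinstein domains in $T^*A$ whose skeleton is the zero section and whose boundaries are pairwise non-diffeomorphic. Their Liouville forms agree to infinite order along $A$, and their potentials are degenerate. This gives a negative answer to Zimhony's question whether a Lagrangian skeleton determines its Weinstein neighbourhood up to Weinstein homotopy or Liouville isomorphism. In the positive direction, we prove that the exact symplectic germ along the skeleton of any Liouville domain determines the completion up to exact symplectomorphism.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Context and background}
The negative Liouville flow pushes a Liouville domain $(W,\lambda)$ into any neighbourhood of its skeleton $A$. The germ of $\lambda$ along $A$ therefore remembers everything. A singular Lagrangian in a symplectic manifold, however, comes only with a germ of symplectic form. The problem, going back to Eliashberg \cite{Eli}, is to decide when it is the skeleton of a Weinstein neighbourhood, and how much of that neighbourhood it determines. Floer theory suggests that it determines a great deal: by Ganatra--Pardon--Shende \cite{GPS}, the wrapped Fukaya category of a stably polarized Weinstein manifold is computed by microlocal sheaves on the skeleton.

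\subsubsection{Context of the uniqueness problem}
Zimhony recently proved that every compact conical Lagrangian stratified subspace $A$ of a symplectic manifold $(M,\omega)$ is the skeleton of a Weinstein domain $W\subseteq M$ \cite[Theorem A]{Zim}. Closed Lagrangian submanifolds are the simplest such subspaces. He left the following question open \cite[Section 1.2]{Zim}; the terms are recalled in Section \ref{sec:liouville}.

\begin{question}\label{q:main}
Let $W'\subseteq (M,\omega)$ be another Weinstein domain with skeleton $A$. Is $W'$ Weinstein homotopic to $W$? Is it at least Liouville isomorphic to $W$?
\end{question}

The closest result we know is also due to Zimhony \cite[Theorems B and 7.14]{Zim}. He shows that each of the two domains has a Liouville embedding into the other preserving the skeleton, and deduces that they have the same Hamiltonian isotopy classes of closed exact Lagrangians.

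\subsubsection{Context of Whitehead torsion}
An open manifold can be the interior of non-diffeomorphic compact manifolds. This is a classical consequence of Whitehead torsion and of infinite repetition arguments, due to Mazur, Milnor and Stallings \cite{Maz,MilH,Sta}. Courte brought it into symplectic topology. He found non-diffeomorphic contact manifolds with exact symplectomorphic symplectizations, and Weinstein manifolds with several ideal boundaries \cite{Cou1,Cou2}. His domains differ by Weinstein h-cobordisms. Attaching one adds handles and so enlarges the skeleton, which is why these examples do not answer Question \ref{q:main}.

\subsection{Main results and corollaries}

\subsubsection{Non-uniqueness of the domain}
Our first result answers both parts of Question \ref{q:main} negatively. Let $L=S^3/(\ZZ/5)$ be a lens space.

\begin{theorem}[Theorem \ref{thm:example}]\label{thm:intro-example}
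Let $n\geq 6$ and $A=L\times S^{n-4}\times S^1$. There are Weinstein domains $W_0,W_1,W_2,\dots\subseteq T^*A$, for the canonical symplectic form, such that
\begin{enumerate}
\item the skeleton of each $W_m$ is the zero section;
\item their Liouville forms agree to infinite order along the zero section;
\item the manifolds $\partial W_m$ are pairwise non-diffeomorphic, and for $m\geq 1$ they are not diffeomorphic to the cosphere bundle $S^*A$.
\end{enumerate}
In particular, no two of them are Liouville isomorphic or Weinstein homotopic.
\end{theorem}

\begin{remark}\label{rem:scope}
We use the definition of a Weinstein domain for which Question \ref{q:main} was posed \cite[Definition 2.12]{Zim}. It allows degenerate potentials, provided they can be deformed to Morse potentials. This matters: our potentials are flat in one normal direction along a critical submanifold. We do not settle the variant of the question in which both potentials must be Morse or Morse--Bott, and we have no examples in dimension less than $12$.

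Uniqueness up to Weinstein homotopy for the zero section of a cotangent bundle is listed as property (D5) in \cite[Section 1.1]{Zim}, and attributed there to \'Alvarez-Gavela, Eliashberg and Nadler. Theorem \ref{thm:intro-example} shows that it cannot hold for all Weinstein neighbourhoods in the above sense. We make no claim about more restrictive classes of potentials.
\end{remark}

\subsubsection{Uniqueness of the completion}
Our second result says that the ambiguity disappears after completion. No potential, and no regularity of the skeleton, is needed.

\begin{theorem}[Theorem \ref{thm:extension}]\label{thm:intro-extension}
Let $W$ and $W'$ be Liouville domains with skeleta $A$ and $A'$. Let $\psi$ be an exact symplectomorphism from a neighbourhood of $A$ to a neighbourhood of $A'$ with $\psi(A)=A'$. Then the germ of $\psi$ along $A$ extends to an exact symplectomorphism of the completions.
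\end{theorem}

\begin{corollary}\label{cor:intro}
In the situation of Theorem \ref{thm:intro-extension}, the symplectizations of $\partial W$ and $\partial W'$ are exact symplectomorphic, and $W'$ is diffeomorphic to $W$ with an h-cobordism attached. If $\dim W\geq 6$, $\partial W$ is connected and $\Wh(\pi_1\partial W)=0$, then $W$ and $W'$ are diffeomorphic.
\end{corollary}

\begin{remark}
If the flows of two Liouville vector fields for the same symplectic form preserve an isotropic Whitney stratified subspace, then their Liouville forms differ by an exact form near it \cite[Theorem B]{Zim}. So in the setting of Question \ref{q:main} we may take $\psi=\mathrm{id}$. The completions of $W$ and $W'$ are then always exact symplectomorphic. In dimension at least $6$, Whitehead torsion, which we use to distinguish the $W_m$, is the only way in which the domains can fail to be diffeomorphic.
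\end{remark}

\subsection{Hiding an h-cobordism near the skeleton}
Let $K$ be a closed manifold. An h-cobordism from $K$ to $K'$ gives a second product structure $K'\times\RR$ on $K\times(0,\infty)$. Multiplying its translation field by a sufficiently flat function, we obtain a smooth vector field which repels $K\times\{0\}$ and has $K'$ as a cross-section. Related uses of h-cobordisms to change the level sets near a critical point appear in the work of King \cite{King}.

A Liouville vector field cannot be slowed down in this way, since it must expand the symplectic form at unit rate. We get around this by letting the flow \emph{inside} the skeleton $A=K\times S^1$ repel the hypersurface $K\times\{0\}$ at exactly unit rate. The conjugate direction, which is normal to $A$, is then neutral. In that direction we can insert the flat vector field without changing the skeleton.

\section{Preliminary}

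\subsection{Liouville and Weinstein domains}\label{sec:liouville}
A \emph{Liouville domain} is a compact manifold $W$ with a $1$-form $\lambda$ such that $\omega=d\lambda$ is symplectic and the vector field $Z$ given by $\iota_Z\omega=\lambda$ points strictly outward along $\partial W$. On the completion $\widehat W$ the flow $\varphi^t$ of $Z$ is complete, and $(\varphi^t)^*\lambda=e^t\lambda$; see \cite[Chapter 11]{CE}. Write $W^t=\varphi^t(W)$. The \emph{skeleton} is $A=\bigcap_t W^t$, the set of points whose forward orbit stays in $W$. The domains $W^t$ increase with $t$, exhaust $\widehat W$, and form a neighbourhood basis of $A$. The flow identifies $\widehat W\setminus A$ with the symplectization of $\partial W$.

A symplectic embedding $\psi$ is \emph{exact} if $\psi^*\lambda'-\lambda$ is exact. A \emph{Liouville isomorphism} \cite[Section 2]{Sei} is a diffeomorphism of completions for which $\psi^*\lambda'-\lambda$ is the differential of a compactly supported function. It induces a contactomorphism of the boundaries.

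\begin{definition}[{\cite[Definitions 2.7 and 2.10--2.12]{Zim}}]\label{def:weinstein}
A smooth function $h\colon W\to\RR$ is \emph{Lyapunov} for $Z$, or a \emph{potential}, if
\begin{equation}\label{eq:lyapunov}
dh(Z)\geq\delta\,(|Z|^2+|dh|^2)
\end{equation}
for some $\delta>0$ and some Riemannian metric. We call $(W,\omega,Z,h)$ a \emph{Weinstein domain} if there is a smooth family $(Z_t,h_t)_{t\in[0,1]}$ of Liouville fields for $\omega$ with Lyapunov functions, constant near $\partial W$, such that $(Z_0,h_0)=(Z,h)$ and $h_t$ is Morse for every $t>0$.
\end{definition}

\subsection{Torsion}\label{sec:torsion}
Let $K$ be a closed connected manifold of dimension at least $5$. Every $\tau\in\Wh(\pi_1K)$ is the torsion of an h-cobordism on $K$, torsions add under composition, and an h-cobordism with zero torsion is a product \cite[Sections 10--11]{MilW}.

Let $(X,X')$ be a finite CW pair with a unitary local system $\rho$ of rank one such that $H_*(X,X';\rho)=0$. We write $R(X,X')\in\RR_{>0}$ for the absolute value of its Reidemeister torsion, and $R(X)$ if $X'$ is empty. For compact smooth manifolds it is independent of the smooth triangulation. We use the following properties \cite{MilD,MilW}.
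\begin{enumerate}
\item[(R1)] If two of $X'$, $X$, $(X,X')$ are acyclic, so is the third, and $R(X)=R(X')R(X,X')$.
\item[(R2)] If $X'\hookrightarrow X$ is a homotopy equivalence with Whitehead torsion $\tau$, then $R(X,X')=|\det\rho(\tau)|$. In particular, adding a collar or passing to a disc bundle does not change $R$.
\item[(R3)] If $K$ is acyclic, then $R(K\times D^1,K\times S^0)=R(K)^{-1}$, and $R(K\times S^1)=1$ for any extension of $\rho$.
\item[(R4)] If $W$ is a compact oriented acyclic manifold of even dimension, then $(W,\partial W)$ is acyclic and $R(W,\partial W)=R(W)^{-1}$. Hence $R(\partial W)=R(W)^2$.
\end{enumerate}

\section{Extension of germs along the skeleton}

In this section we prove the positive results. The argument is a symplectic form of the infinite repetition of Mazur \cite{Maz}; compare \cite{Cou1}.

\begin{theorem}\label{thm:extension}
Let $(W,\lambda)$ and $(W',\lambda')$ be Liouville domains with skeleta $A$ and $A'$. Let $\psi\colon U\to U'$ be an exact symplectomorphism between open neighbourhoods of $A$ and $A'$, with $\psi(A)=A'$. Then there is an exact symplectomorphism $\Phi\colon\widehat W\to\widehat{W}'$ which equals $\psi$ near $A$.
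\end{theorem}

\subsection{Rescaling the germ}
Denote the two Liouville flows by $\varphi^t$ and $\varphi'^t$. After shrinking the domains by these flows, we may assume that
\[
W\subseteq U,\qquad W'\subseteq\psi(\Int W).
\]
For $t\geq0$ define
\[
e_t=\varphi'^t\circ\psi\circ\varphi^{-t}\colon W^t\longrightarrow\widehat W'.
\]
If $\psi^*\lambda'=\lambda+dG$, then $e_t^*\lambda'=\lambda+d(\exp(t)\,G\circ\varphi^{-t})$. So $e_t$ is an exact symplectic embedding. Its image contains $W'^t$.

\begin{lemma}\label{lem:correct}
There is $T>0$ such that, for every $s\geq0$, some Hamiltonian diffeomorphism $\chi$ with compact support in $\Int W^{s+T}$ satisfies $e_{s+T}\circ\chi=e_s$ on $W^s$.
\end{lemma}

\begin{proof}
Since $\psi(W)$ is compact and $\psi(A)=A'$, we can choose $T$ so that for all $a\geq T/2$,
\[
\varphi'^{-a}(\psi(W))\subseteq W',\qquad \psi(\varphi^{-a}(W))\subseteq W'.
\]
If $a,b\geq0$ and $a+b=T$, then one of $a,b$ is at least $T/2$. Both domains are preserved by their negative flows, so in either case
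\[
\varphi'^{-a}\psi\varphi^{-b}(W)\subseteq W'\subseteq\psi(\Int W).
\]
Take $a=s+T-u$ and $b=u-s$, and apply $\varphi'^{s+T}$. We get $e_u(W^s)\subseteq e_{s+T}(\Int W^{s+T})$ for $u\in[s,s+T]$. Thus
\[
j_u=e_{s+T}^{-1}\circ e_u\colon W^s\longrightarrow\Int W^{s+T}
\]
is a smooth family of exact symplectic embeddings, and $j_{s+T}$ is the inclusion.

Let $X_u$ be its velocity field, defined on $j_u(W^s)$. The form
\[
j_u^*(\iota_{X_u}\omega)=\tfrac{d}{du}\,j_u^*\lambda-d\big(j_u^*(\lambda(X_u))\big)
\]
is exact, so $X_u$ is Hamiltonian. Extend the Hamiltonians to functions with compact support in $\Int W^{s+T}$. Their flow from time $s+T$ to time $s$ is a diffeomorphism $\chi$ with $\chi|_{W^s}=j_s$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{thm:extension}]
Let $\chi_k$ be given by Lemma \ref{lem:correct} for $s=kT$, and put
\[
\Phi_k=e_{kT}\circ\chi_{k-1}\circ\dots\circ\chi_0\colon W^{kT}\longrightarrow\widehat W'.
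\]
The map $\chi_{k-1}\circ\dots\circ\chi_0$ preserves $W^{kT}$. Hence $\Phi_{k+1}$ extends $\Phi_k$, and the image of $\Phi_k$ is $e_{kT}(W^{kT})\supseteq W'^{kT}$. The union $\Phi$ of the $\Phi_k$ is therefore a surjective symplectic embedding, equal to $\psi$ on $W$. The closed form $\Phi^*\lambda'-\lambda$ is exact on the deformation retract $W$, so it is exact.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:intro}]
The restriction of $\Phi$ to $E=\widehat W\setminus A$ identifies the symplectizations. Identify the completions by $\Phi$, and expand $W'$ by its own flow until $W\subseteq\Int W'$. Let $C=W'\setminus\Int W$. Then $E$ is the union of $C$ and two half-infinite cylinders, so $C\hookrightarrow E$ is a homotopy equivalence. So are $\partial W\hookrightarrow E$ and $\partial W'\hookrightarrow E$. Thus $C$ is an h-cobordism. The last assertion follows from the s-cobordism theorem.
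\end{proof}

\section{Weinstein domains from Whitehead torsion}

Throughout this section, $K$ is a closed connected Riemannian manifold of dimension at least $5$, and $A=K\times S^1$. Our goal is the following construction.

\begin{theorem}\label{thm:construction}
For every $\tau\in\Wh(\pi_1K)$ there is a Weinstein domain $W_\tau\subseteq T^*A$ such that
\begin{enumerate}
\item its skeleton is the zero section;
\item the infinite jet of its Liouville form along the zero section is independent of $\tau$;
\item for each unitary rank one local system $\rho$ on $A$ which is acyclic on $K$, the manifold $W_\tau$ is acyclic and $R(W_\tau)=|\det\rho(\tau)|$.
\end{enumerate}
\end{theorem}

\subsection{Flat functions with prescribed sublevel sets}
We identify $K$ with $K\times\{0\}\subseteq K\times\RR$.

\begin{proposition}\label{prop:flat}
There are a compact neighbourhood $N$ of $K$ in $K\times\RR$ and a smooth family of functions $f_t\colon N\to[0,\infty)$, $t\in[0,1]$, such that $f_t$ is Morse for $t>0$ and $f=f_0$ has the following properties.
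\begin{enumerate}
\item It vanishes to infinite order along $K$. Away from $K$ it is positive and has no critical points.
\item For all small $b>0$, the inclusion $K\hookrightarrow\{f\leq b\}$ is a homotopy equivalence with torsion $\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The level sets.} The composite of h-cobordisms with torsions $\tau$ and $-\tau$ is a product. So for each $j\geq0$ there is a hypersurface $K_j$ in the interior of $K\times[2^{-j-1},2^{-j}]$ which cuts it into two h-cobordisms, the lower one having torsion $\tau$. Let $P_j$ be the region between $K$ and $K_j$. Every inclusion $K\hookrightarrow P_j$ has torsion $\tau$. The region between $K_{j+1}$ and $K_j$ is a composite of two h-cobordisms, and by additivity it has zero torsion. It is therefore a product.

Let $N=(K\times[-1,0])\cup P_0$. Gluing these products, and using the obvious product structure on $K\times[-1,0)$, we obtain a proper submersion
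\[
g\colon N\setminus K\longrightarrow(-\infty,0],\qquad g^{-1}(0)=\partial N.
\]
Put $N_a=K\cup\{g\leq a\}$. It differs from $N$ by a collar, so $K\hookrightarrow N_a$ is a homotopy equivalence with torsion $\tau$.

\emph{The Morse family.} Choose a Morse function $\mu$ on $N$ which equals $g$ on $\{g\geq-1\}$ and is at most $-1$ on $N_{-1}$. Choose a vector field $Y$ on $N\setminus K$ with $dg(Y)=-1$, and a cut-off function $\zeta$ equal to $0$ on $(-\infty,-3]$ and to $1$ on $[-2,\infty)$. The time-dependent field $\zeta(g+s)Y$, $s\geq0$, extends by zero over $K$. Its flow consists of diffeomorphisms $\eta_s\colon N\to N_{-s}$, with $g\circ\eta_s=g-s$ on $\{g\geq-2\}$. Set $g_0=g$, and for $t=e^{-s}\in(0,1]$ set
\[
g_t=\mu\circ\eta_s^{-1}-s\ \text{ on }N_{-s},\qquad g_t=g\ \text{ on }N\setminus N_{-s}.
\]
For $t>0$ the function $g_t$ is Morse. It equals $g$ outside $N_{-s-1}$ and is at most $-s-1$ on $N_{-s-1}$. Hence $\widetilde g(t,z)=g_t(z)$ is smooth on $([0,1]\times N)\setminus(\{0\}\times K)$ and tends to $-\infty$ at $\{0\}\times K$.

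\emph{Flattening.} Let $\beta\colon\RR\to\RR$ be smooth, with $\beta=0$ on $(-\infty,-1]$ and $\beta'>0$ on $(-1,\infty)$. Each function $\beta(\widetilde g+j)$ vanishes near $\{0\}\times K$, so it extends smoothly to $[0,1]\times N$. Choose $\epsilon_j>0$ decreasing so fast that
\[
\theta=\sum_{j\geq0}\epsilon_j\,\beta(\,\cdot+j)
\qquad\text{and}\qquad
\sum_{j\geq0}\epsilon_j\,\beta(\widetilde g+j)
\]
converge in $C^\infty$, on compact subsets of $\RR$ and on $[0,1]\times N$ respectively. Then $\theta>0$ and $\theta'>0$. The second sum extends $\theta\circ\widetilde g$ and is flat along $\{0\}\times K$. It is the required family $f_t$, since the small sublevel sets of $f_0$ are among the $N_a$.
\end{proof}

\subsection{The Liouville field and its potential}
Write points of $T^*A=T^*K\times T^*S^1$ as $(q,p,x,y)$, with $x\in\RR/2\pi\ZZ$ and $\lambda_{\mathrm{can}}=p\,dq+y\,dx$. We use the \emph{momentum} $y$ as the second coordinate on $K\times\RR$.

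Let $f$ be as in Proposition \ref{prop:flat}. By flatness, there is $0<r\leq1$ such that $K\times[-r,r]\subseteq\Int N$ and, on this set,
\begin{equation}\label{eq:small}
|\Hess_qf|,\ |f_{yy}|\leq\tfrac1{20},\qquad |f_y|,\ |\nabla_qf_y|\leq\tfrac1{20}|y|.
\end{equation}
Fix a small $b>0$ with $\{f\leq b\}\subseteq K\times(-r,r)$, and then fix $0<\kappa<\frac12\min(b,1)$. Put
\[
c=1-\cos x,\qquad \sigma=(\kappa+y^2/2)^{1/2}.
\]
For $|y|\leq r$ we have $\sqrt\kappa\leq\sigma\leq1$ and $|y|\leq\sqrt2\,\sigma$.

For any smooth function $F(q,y)$ on $K\times[-r,r]$, define
\begin{align*}
G_F&=y\sin x+\langle p,\nabla_qF\rangle-F_y\sin x,\\
h_F&=F+\tfrac12|p|^2+c\,\sigma^2,
\end{align*}
and let $Z_F$ be the Liouville field of $\lambda_{\mathrm{can}}-dG_F$. It is the sum of $p\,\partial_p+y\,\partial_y$ and the Hamiltonian field of $G_F$. Identifying vectors with covectors on $K$, and writing $\nabla_t$ for the covariant derivative along an orbit, its flow is
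\begin{equation}\label{eq:flow}
\begin{aligned}
\dot q&=\nabla_qF, & \nabla_tp&=p-(\Hess_qF)\,p+\sin x\,\nabla_qF_y,\\
\dot y&=cy+F_y\cos x,\qquad & \dot x&=(1-F_{yy})\sin x+\langle p,\nabla_qF_y\rangle.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:lyapunov}
The pair $(Z_F,h_F)$ satisfies \eqref{eq:lyapunov} on any compact subset of $\{|y|\leq r\}$ on which
\begin{enumerate}
\item[(a)] $|\Hess_qF|,\,|F_{yy}|\leq\frac1{10}$ and $|F_y|,\,|\nabla_qF_y|\leq\frac1{10}\sigma$;
\item[(b)] $|F_y|\leq\frac1{10}|y|$ at all points with $\cos x<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $e=\partial_yh_F=F_y+cy$ and $s=\sigma|\sin x|$, so that $\dot y=e-cF_y$. We first claim that
\begin{equation}\label{eq:error}
|cF_y|\leq\tfrac19(s+|e|).
\end{equation}
If $\cos x\geq0$, then $c\leq\sin^2x\leq|\sin x|$, and (a) gives $|cF_y|\leq s/10$. If $\cos x<0$, then $c\geq1$, and (b) gives both $|e|\geq\frac9{10}c|y|$ and $|cF_y|\leq\frac1{10}c|y|$. This proves the claim.

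By \eqref{eq:flow},
\begin{align*}
dh_F(Z_F)={}&|\nabla_qF|^2+e(e-cF_y)+|p|^2-\Hess_qF(p,p)\\
&+(1-F_{yy})s^2+(1+\sigma^2)\sin x\,\langle p,\nabla_qF_y\rangle.
\end{align*}
Let $Q=|\nabla_qF|^2+e^2+|p|^2+s^2$. Using (a) and \eqref{eq:error}, we get
\[
dh_F(Z_F)\geq|\nabla_qF|^2+\tfrac89e^2-\tfrac19|e|s+\tfrac9{10}|p|^2+\tfrac9{10}s^2-\tfrac15|p|s\geq\tfrac12Q.
\]
On the other hand, $|\sin x|\leq s/\sqrt\kappa$. So by (a) and \eqref{eq:error}, every component of $Z_F$ in \eqref{eq:flow}, and every component of $dh_F$, is bounded by a constant times $\sqrt Q$.
\end{proof}

By \eqref{eq:small}, the lemma applies to $F=f$ everywhere. We set
\[
Z=Z_f,\qquad h=h_f,\qquad W_\tau=\{|y|\leq r,\ h\leq b\}.
\]

\begin{proposition}\label{prop:skeleton}
The set $W_\tau$ is a Liouville domain with Lyapunov function $h$, and its skeleton is the zero section $A=\{p=0,\ y=0\}$.
\end{proposition}

\begin{proof}
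Since $h\geq f+\frac12|p|^2$, the set $W_\tau$ is compact and lies in $\{|y|<r\}$. It contains $A$, where $h\leq2\kappa<b$. At a critical point of $h$ we have
\[
p=0,\qquad \sin x=0,\qquad \nabla_qf=0,\qquad f_y+cy=0.
\]
For $x=0$ this says $df=0$, so $y=0$. For $x=\pi$ we get $f_y+2y=0$, so $y=0$ by \eqref{eq:small}. Thus the critical set consists of
\[
K_-=K\times\{0\}\subseteq A,\qquad K_+=K\times\{\pi\}\subseteq A,
\]
with critical values $0$ and $2\kappa$. So $b$ is a regular value, and $Z$ points outward along $\partial W_\tau$ by Lemma \ref{lem:lyapunov}.

Along $A$ we have $Z=\sin x\,\partial_x$, so $A$ is invariant and lies in the skeleton. Conversely, consider a non-constant orbit which stays in $W_\tau$ for all positive time. Its forward limit set lies in the critical set and in a level of $h$. Since $h\geq0$ increases strictly along the orbit, the orbit approaches $K_+$. In particular $\cos x<0$ for large time. In that region \eqref{eq:small} and \eqref{eq:flow} give
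\[
\tfrac12\tfrac{d}{dt}\big(|p|^2+y^2\big)\geq\tfrac{19}{20}|p|^2-\tfrac1{20}|p||y|+\tfrac{19}{20}y^2\geq0.
\]
But $|p|^2+y^2$ tends to $0$. It therefore vanishes for large time, and the orbit lies in $A$.
\end{proof}

\subsection{Deformation to Morse potentials}

\begin{proposition}\label{prop:morse}
The quadruple $(W_\tau,d\lambda_{\mathrm{can}},Z,h)$ is a Weinstein domain.
\end{proposition}

\begin{proof}
Let $\nu$ be a Morse function on $K$, and put $F_t^-=f_t$ and $F_t^+=f+t\nu$. Choose cut-off functions $\chi_\pm$, equal to $1$ on open neighbourhoods $U_\pm$ of $K_\pm$, and supported in $\Int W_\tau\cap\{\pm\cos x<0\}$. Define
\[
G_t=G_f+\sum_\pm\chi_\pm\big(G_{F_t^\pm}-G_f\big),\qquad
h_t=h_f+\sum_\pm\chi_\pm\big(h_{F_t^\pm}-h_f\big),
\]
and let $Z_t$ be the Liouville field of $\lambda_{\mathrm{can}}-dG_t$. This family is smooth, starts at $(Z,h)$, and is constant near the boundary.

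For small $t$, both functions $F_t^\pm$ satisfy condition (a) of Lemma \ref{lem:lyapunov}, because $f$ satisfies it with strict inequalities. Condition (b) is vacuous on $\overline U_-$. It holds on $\overline U_+$ because $\partial_yF_t^+=f_y$. So \eqref{eq:lyapunov} holds on $U_-\cup U_+$. On the compact complement, $dh_t(Z_t)>0$ for small $t$ by continuity. Hence $h_t$ is Lyapunov for $Z_t$, and its critical points lie in $U_-\cup U_+$.

Let $t>0$. The critical points in $U_-$ have $p=0$, $x=0$ and $df_t=0$. The Hessian there is the direct sum of the Hessian of $f_t$ and a positive definite form in $(p,x)$. The critical points in $U_+$ have $p=0$, $x=\pi$, $y=0$ and $d\nu=0$. The Hessian there is the direct sum of $t\Hess\nu$, a positive definite form in $(p,y)$, and $-\kappa\,dx^2$. Thus $h_t$ is Morse for all small $t>0$. Rescaling $t$ gives the family required by Definition \ref{def:weinstein}.
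\end{proof}

\subsection{Computation of the torsion}

\begin{proof}[Proof of Theorem \ref{thm:construction}]
Propositions \ref{prop:skeleton} and \ref{prop:morse} give a Weinstein domain satisfying (1). Property (2) holds because $G_f-y\sin x$ is flat along $\{y=0\}$.

For (3), consider $W_-=\{h\leq\kappa\}\subseteq W_\tau$. It avoids $\{x=\pi\}$, where $h\geq2\kappa$. For $x\in(-\pi,\pi)$ we may replace $x$ by the coordinate $\xi=2\sigma\sin(x/2)$, which ranges over $|\xi|<2\sigma$. Then
\[
h=f(q,y)+\tfrac12|w|^2,\qquad w=(p,\xi).
\]
As $\sqrt{2\kappa}<2\sigma$, the set $W_-$ is the whole sublevel set $\{f+\frac12|w|^2\leq\kappa\}$ in a Euclidean vector bundle over $N$. It contains the disc bundle
\[
D=\{f\leq\kappa/4,\ |w|^2\leq\kappa/2\}.
\]
The sum of the radial vector field and a metric horizontal lift of $\nabla f$ points outward along both faces of $\partial D$, and increases $h$ strictly outside $D$. So $W_-$ is obtained from $D$ by rounding corners and adding a collar. By (R1), (R2) and Proposition \ref{prop:flat}, it is acyclic and
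\[
R(W_-)=R(K)\,|\det\rho(\tau)|.
\]

The only critical set of $h$ in $W_\tau\setminus W_-$ is $K_+$. It is Morse--Bott of index one, with negative bundle spanned by $\partial_x$. So $W_\tau$ is obtained from $W_-$ by attaching a bundle of $1$-handles with core $K\times D^1$. By (R2) and (R3), the pair $(W_\tau,W_-)$ is acyclic with $R(W_\tau,W_-)=R(K)^{-1}$. Now (3) follows from (R1).
\end{proof}

\section{Examples where the skeleton does not determine the boundary}

It remains to choose $K$ so that the torsion can be read off from the boundary alone. Let $n\geq6$, $K=L\times S^{n-4}$ and $A=K\times S^1$. Let $\gamma$ generate $\pi_1K=\ZZ/5$. The element $u=1-\gamma-\gamma^{-1}$ is a unit of $\ZZ[\ZZ/5]$, with inverse $1-\gamma^2-\gamma^{-2}$.

\begin{theorem}\label{thm:example}
For $m\geq0$, let $W_m\subseteq T^*A$ be the domain of Theorem \ref{thm:construction} for $\tau=[u^m]$. Then the manifolds $\partial W_m$ are pairwise non-diffeomorphic, and for $m\geq1$ they are not diffeomorphic to $S^*A$.
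\end{theorem}

\begin{proof}
The images of $W_m$ under the negative Liouville flow and the tubular neighbourhoods of $A$ are two neighbourhood bases of $A$. Within each of them all inclusions are homotopy equivalences. Interleaving the two shows that $A\hookrightarrow W_m$ is a homotopy equivalence. Moreover $A$ has codimension $n\geq3$, and $W_m\setminus A$ deformation retracts to $\partial W_m$. Hence $\partial W_m$ is connected, and the projection induces an isomorphism
\[
\pi_1\partial W_m\cong\pi_1A=\ZZ/5\times\ZZ.
\]

Call a unitary character of this group \emph{admissible} if it is nontrivial on the torsion subgroup. This condition is preserved by group isomorphisms. An admissible character $\rho$ is acyclic on $L$, and so on $K$. By Theorem \ref{thm:construction} and (R4),
\[
R(\partial W_m)=|\rho(u)|^{2m}.
\]
The number $\rho(u)$ is $1-2\cos(2\pi/5)=\phi^{-2}$ or $1-2\cos(4\pi/5)=\phi^{2}$, where $\phi=(1+\sqrt5)/2$, and both values occur. So the maximum of $R(\partial W_m)$ over the admissible characters is $\phi^{4m}$. This maximum is a diffeomorphism invariant, and it determines $m$. For $S^*A$ it equals $1$, by (R2)--(R4) applied to the codisc bundle.
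\end{proof}

Together with Theorem \ref{thm:construction}, this proves Theorem \ref{thm:intro-example}.

\begin{remark}
The Liouville form of $W_m$ differs from $\lambda_{\mathrm{can}}$ by an exact form. By Theorem \ref{thm:extension}, each completion $\widehat W_m$ is therefore exact symplectomorphic to $T^*A$, by a map which is the identity near the zero section. In particular, Theorem \ref{thm:extension} cannot be strengthened to give a Liouville isomorphism.
\end{remark}

\end{document}
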